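\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label={(\roman*)},leftmargin=*}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
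\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\rfp}{^{\mathrm{fp}}}
\newcommand{\rss}{^{\mathrm{ss}}}
\newcommand{\ent}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gzero}{G_0}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\title{\textbf{Algebraicity of moduli of objects\\ in finite length abelian categories}}
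\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over an arbitrary field, we characterize the abelian categories whose Artin--Zhang stack of objects is algebraic and has an adequate moduli space. They are the finite length categories with finite dimensional $\Hom$ and $\Ext^1$ that do not contain, as a closed subcategory, the finite length modules over a $k[[t]]$-order. When only the last condition fails, the components of the stack are formal completions of noetherian algebraic stacks. For these we construct moduli spaces, $\Theta$-stratifications and relatively projective moduli spaces of semistable objects.
\end{abstract}
\tableofcontents

\section{Introduction}

Artin and Zhang \cite{AZ} define flat families of objects in any $k$-linear Grothendieck category. If $\cC$ is an essentially small $k$-linear abelian category, the flat and finitely presented families in $\Ind(\cC)$ form a moduli functor $\cM_\cC$. Fernandez Herrero, Lennen and Makarova \cite{FLM} study this functor when $k$ is algebraically closed and $\cC$ is \emph{nearly finite}, which means Hom-finite, of finite length, and with enough projectives. They prove that $\cM_\cC$ is then a disjoint union of algebraic stacks of finite type. In characteristic zero they construct good moduli spaces for $\cM_\cC$ and for its semistable loci. They also point out that algebraicity fails for finite length $k[t]$-modules, and they suggest modifying the functor in such cases.

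We determine exactly which categories satisfy their conclusions. We also determine when $\cM_\cC$ can be replaced by a disjoint union of noetherian algebraic stacks without changing the families over bases of finite type. The answers involve the following conditions.

\begin{defn}\label{def:main}
Let $k$ be a field. An essentially small $k$-linear abelian category $\cC$ is \emph{formally finite} if:
\begin{enumerate}[label=(F\arabic*),start=0]
\item\label{F0} $\Hom(V,W)$ is finite dimensional for all $V,W\in\cC$;
\item\label{F1} all objects of $\cC$ have finite length;
\item\label{F2} $\Ext^1(V,W)$ is finite dimensional for all $V,W\in\cC$.
\end{enumerate}
A full subcategory is \emph{closed} if it is stable under finite direct sums, subobjects and quotients. An \emph{order} is a nonzero $k[[t]]$-algebra, possibly noncommutative, that is finite and free as a $k[[t]]$-module. We say that $\cC$ \emph{contains an order} if some closed subcategory is $k$-linearly equivalent to the category of finite length modules over an order.
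\end{defn}

In the two theorems below, $k$ is any field and $\cC$ is any essentially small $k$-linear abelian category. Pr\"ufer objects and adic completeness are defined in Section~\ref{ss:adic}.

\begin{thmA}[Theorems~\ref{thm:criterion} and~\ref{thm:stability}]
The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cM_\cC$ is a disjoint union of finite type algebraic stacks over $k$.
\item $\cM_\cC$ is an algebraic stack with an adequate moduli space.
\item $\cM_\cC$ is an algebraic stack and all objects of $\cC$ have finite length.
\item $\cC$ is formally finite and contains no order.
\item $\cC$ is formally finite and every Pr\"ufer object of $\Ind(\cC)$ has finite Loewy length.
\item $\cC$ is formally finite and $\Ind(\cC)$ is adically complete.
\end{enumerate}
When they hold, the connected components of the moduli space are finite local $k$-schemes. Moreover, every slope function gives a $\Theta$-stratification of each component of $\cM_\cC$, whose semistable locus has a projective adequate moduli space.
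\end{thmA}

\begin{thmB}[Proposition~\ref{prop:necessary}, Theorems~\ref{thm:moduli} and~\ref{thm:stability}]
The category $\cC$ is formally finite if and only if $\cM_\cC$ agrees, on $k$-algebras of finite type, with a disjoint union of noetherian algebraic stacks. In this case there is a decomposition $\cM_\cC=\bigsqcup_\alpha\cM_\alpha$, and the noetherian stacks $\cX_\alpha$ can be chosen with the following properties.
\begin{enumerate}
\item The ring $B_\alpha=H^0(\cM_\alpha,\cO)$ is complete, noetherian and local. The stack $\cX_\alpha$ is of finite type over $B_\alpha$, and $\cX_\alpha\to\Spec B_\alpha$ is an adequate moduli space.
\item $\cM_\alpha$ is the completion of $\cX_\alpha$ along its closed fiber. It is algebraic if and only if $B_\alpha$ is artinian, and then $\cM_\alpha=\cX_\alpha$.
\item Every slope function gives a $\Theta$-stratification of $\cX_\alpha$, whose semistable locus has an adequate moduli space that is projective over $B_\alpha$.
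\end{enumerate}
\end{thmB}

For algebraically closed $k$, the indices $\alpha$ are the effective G-theory classes. In characteristic zero adequate moduli spaces are good, so Main Theorem A contains the main theorem of \cite{FLM}. In positive characteristic ``adequate'' cannot be replaced by ``good'' unless $\cC=0$ (Remark~\ref{rem:good}).

As an illustration, let $\cC$ be the category of finite length $k[[t]]$-modules. Objects of length $d$ are parametrized by the completion of $[\Mat_d/\GL_d]$ along the nilpotent cone. Here $B_d$ is the power series ring in the coefficients of the characteristic polynomial, and $\cX_d$ is the base change of $[\Mat_d/\GL_d]$ to $B_d$. Condition (d) says that, among formally finite categories, this example and its variants for other orders are the only obstructions to algebraicity. The variants are needed: the first nonalgebraic component can occur in any prescribed length (Example~\ref{ex:threshold}). On the other hand, $\cM_\cC$ can be algebraic when $\cC$ has a single simple object and no nonzero projective or injective object (Example~\ref{ex:cubefree}).

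The smooth atlas in \cite{FLM} consists of Quot spaces of projective objects, so we need another construction. We embed each component of $\cM_\cC$ in a stack of quiver representations. The relations that cut it out are infinite series of paths, and finiteness of modules of covariants makes these series converge over the completed ring of invariants. This produces $\cX_\alpha$. If $B_\alpha$ has positive dimension, a formal curve in $\cX_\alpha$ gives a formal family over $k[[t]]$ that is not effective. We extract an order from such a family using Rowen's theorem on rings with a polynomial identity.

\subsection*{Related works}

The closest work is \cite{FLM}, which builds on \cite{AZ} and on \cite[\S7]{AHLH}. The general existence results of \cite[\S7]{AHLH} take algebraicity of the stack as a hypothesis.

The idea of algebraizing a formal stack of representations over a complete local ring of invariants is due to Wang-Erickson \cite{WE}. He carries it out for profinite groups, using Cayley--Hamilton algebras over pseudodeformation rings. The construction in Main Theorem B is an analogue for abstract length categories, and it uses covariants in place of Cayley--Hamilton algebras. Toda \cite{Toda} gives an analytic local description of moduli of sheaves by quivers with convergent relations. Testing the finiteness of a deformation ring on its points over power series rings is an idea that we take from de Jong \cite{dJ}. Our notion of Pr\"ufer object is Ringel's notion of Pr\"ufer module \cite{Rin}. For a finite type group scheme $G$, Cotner \cite{Cot} proves that functors of homomorphisms out of $G$ are representable when $G^0$ has no quotient $\mathbb{G}_{\mathrm a}$. Condition (d) plays a similar role here.

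For quivers, the moduli spaces of semistable representations are due to King \cite{King}; see \cite{BDFHMT} for a treatment with adequate moduli spaces. The Harder--Narasimhan stratification is studied in \cite{Rei,Hos}. Section~\ref{ss:stability} transports these constructions to $\cX_\alpha$.

\subsection*{Limitations}

We do not characterize algebraicity alone when $\cC$ has objects of infinite length, as it does for coherent sheaves on a projective curve. Main Theorem A shows only that the whole stack never has an adequate moduli space in that case. The ring $B_\alpha$ is intrinsic to $\cC$, but our construction of $\cX_\alpha$ uses a presentation, and we do not prove a universal property for it.

\subsection*{Vistas}

For formally finite categories, effectivity over the single ring $k[[t]]$ implies adic completeness. It would be useful to know whether the same is true for noetherian categories with finite dimensional Ext groups. It would also be interesting to compute the rings $B_\alpha$ for length categories that come from geometry.

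\subsection*{Notation}

The field $k$ is arbitrary, $\bar k$ is an algebraic closure, and $\otimes$ stands for $\otimes_k$. We put $\cA=\Ind(\cC)$, so that $\cC$ is the subcategory $\cA\rfp$ of finitely presented objects. The letter $R$ always denotes a commutative $k$-algebra. Algebraic stacks are taken in the sense of \cite{Stacks}, with no separation hypothesis. Good and adequate moduli spaces are as in \cite{Alp13,Alp14}, and $\Theta=[\mathbb{A}^1/\Gm]$.

\section{Length categories and adic modules}\label{s:cat}

\subsection{Families as modules}

Recall from \cite{AZ} that $\cA_R$ is the category of objects $E\in\cA$ equipped with a $k$-algebra map $R\to\End(E)$. Such an object is \emph{flat} if the functor $E\otimes_R-$ on $R$-modules is exact. The groupoid $\cM_\cC(R)$ consists of the flat, finitely presented objects of $\cA_R$.

For the rest of Section~\ref{s:cat} we assume \ref{F0} and \ref{F1}. By \cite[Thm.~5.1]{Tak}, $\cA$ is then the category of comodules over a coalgebra $H$. The dual algebra $A=H^*$ is the inverse limit of its quotients by open two-sided ideals, and these quotients are finite dimensional. We identify $\cA$ with the category of \emph{discrete} $A$-modules, those in which each element is killed by an open ideal. The objects of $\cC$ are the finite dimensional discrete modules.

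Let $\{S_i\}_{i\in I}$ represent the simple objects. Write $H=\bigoplus_iH_i$, where $H_i$ is an injective comodule with $S_i$-isotypic socle. The projections give orthogonal idempotents $e_i\in A$ such that $V=\bigoplus_ie_iV$ for all $V\in\cA$, and $e_iS_j=0$ for $i\ne j$. For $V\in\cC$ we get $\dim e_iV=[V:S_i]\dim S_i$. Hence the \emph{dimension vector} $(\dim e_iV)_i$ identifies $\Gzero(\cC)\otimes_\bZ\bQ$ with $\bQ^{\oplus I}$, where $\Gzero(\cC)$ is the Grothendieck group.

\begin{lemma}\label{lem:families}
An object $E\in\cA_R$ is flat, respectively finitely presented, if and only if its underlying $R$-module is. A finitely presented object is killed by an open ideal of $A$.
\end{lemma}

\begin{proof}
The forgetful functor to $R$-modules is exact and faithful, and it preserves colimits. It therefore commutes with $E\otimes_R-$, which gives the claim about flatness.

For $V\in\cC$, the object $V\otimes R$ is finitely presented by adjunction. Any $E$ is the directed union of the images of the maps $V\otimes R\to E$, where $V\subset E$ lies in $\cC$. So finite generation in $\cA_R$ and finite generation over $R$ are both equivalent to the existence of a surjection $V\otimes R\to E$. Applying this also to the kernel of such a surjection gives the claim about finite presentation. Finally, the annihilator of $V$ kills $E$.
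\end{proof}

Thus $\cM_\cC(R)$ is the groupoid of finite projective $R$-modules $E$ with an $R$-linear action of $A$ whose kernel is open. The ranks of the summands $e_iE$ are locally constant, so
\[
\cM_\cC=\bigsqcup_{\bd\in\mathbb{N}^{\oplus I}}\cM_\bd,
\]
where $\cM_\bd$ is the stack of families with dimension vector $\bd$.

\subsection{Quiver presentations}

Let $J\subset I$ be finite. Denote by $\cC_J$ the subcategory of objects whose composition factors are among the $S_i$ with $i\in J$. It is the category of finite dimensional discrete modules over the quotient $A_J$ of $A$ by the closed ideal generated by the $e_i$ with $i\notin J$. Let $\fr\subset A_J$ be the annihilator of $\bigoplus_{i\in J}S_i$. This is an open ideal, and its image in any quotient of $A_J$ by an open ideal is the radical. Write $\fr_n$ for the closure of $\fr^n$.

\begin{lemma}\label{lem:quiver}
Suppose that $\cC$ is formally finite.
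\begin{enumerate}
\item The ideals $\fr_n$ are open, and every open ideal of $A_J$ contains one of them.
\item There is a finite quiver $Q$ with vertex set $J$ and a homomorphism $\pi\colon kQ\to A_J$ that sends the vertex idempotents to the $e_i$ and is surjective modulo every $\fr_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $S=A_J/\fr$. Let $\bar A$ be the quotient of $A_J$ by an open ideal contained in $\fr$, and let $\bar\fr$ be its radical. The sequence $0\to\bar\fr\to\bar A\to S\to0$ gives
\[
\Hom_{\bar A}(\bar\fr/\bar\fr^2,S)=\Ext^1_{\bar A}(S,S)\subset\Ext^1_\cC(S,S).
\]
So the dimension of the semisimple module $\bar\fr/\bar\fr^2$ is bounded independently of $\bar A$. For fixed $n$, the same then holds for $\bar A/\bar\fr^n$. The open ideals containing $\fr^n$ thus have bounded codimension, and there is a smallest one, which is $\fr_n$. Every open ideal contains a power of $\fr$, so (i) follows.

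For (ii), take as arrows finitely many elements of the spaces $e_jA_Je_i$ that span $A_J/\fr_2$. A subalgebra of a finite dimensional algebra that surjects modulo the square of the radical is the whole algebra. Apply this to $A_J/\fr_n$.
\end{proof}

The arrows are not required to lie in $\fr$, and for this reason no hypothesis on $k$ is needed.

\subsection{Adic modules, Pr\"ufer objects and orders}\label{ss:adic}

In this subsection $\cC$ is formally finite.

\begin{defn}
Let $R$ be noetherian and complete with respect to an ideal $\fm$. An \emph{adic module} over $R$ is a finite $R$-module $L$ with an $R$-linear action of $A$ such that every $L/\fm^nL$ is discrete. It is \emph{effective} if it is killed by an open ideal of $A$. We call $\cA$ \emph{adically complete} if all adic modules over all such $(R,\fm)$ are effective. A \emph{lattice} is an adic module over $(k[[t]],(t))$ that is free over $k[[t]]$.
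\end{defn}

By Lemma~\ref{lem:families}, the adic modules form the category $\varprojlim_n(\cA_{R/\fm^n})\rfp$, and the effective ones form the full subcategory $(\cA_R)\rfp$. So adic completeness is the Grothendieck existence property considered in \cite{AZ}. The proof of Theorem~\ref{thm:criterion} shows that it suffices to require it for $k[[t]]$.

The annihilator of an adic module $L$ is closed. By Nakayama's lemma, $e_iL=0$ whenever $e_i(L/\fm L)=0$. So $L$ is an $A_J$-module for some finite $J$, and Lemma~\ref{lem:quiver} gives
\begin{equation}\label{eq:effective}
L\text{ is effective}\iff \fr^nL=0\text{ for some }n.
\end{equation}
Submodules of adic modules are adic by the Artin--Rees lemma, and so are quotients. By \eqref{eq:effective}, an adic module that is an extension of two effective ones is effective.

\begin{defn}[cf.\ \cite{Rin}]
A \emph{Pr\"ufer object} is an object $X\in\cA$ with an epimorphism $\varphi\colon X\to X$ such that $\ker\varphi\in\cC$ and $X=\bigcup_n\ker\varphi^n$. An object of $\cA$ has \emph{finite Loewy length} if it has a finite filtration with semisimple quotients.
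\end{defn}

\begin{lemma}\label{lem:prufer}
If $L$ is a lattice, then $X=L[1/t]/L$ with $\varphi=t$ is a Pr\"ufer object, and $\ker\varphi\cong L/tL$. Every Pr\"ufer object arises in this way. The lattice $L$ is effective if and only if $X$ has finite Loewy length.
\end{lemma}

\begin{proof}
The first claim follows from $\ker\varphi^n\cong L/t^nL$. Conversely, let $t$ act on a Pr\"ufer object $X$ by $\varphi$. Then $X$ is a divisible torsion $k[[t]]$-module with finite dimensional socle, so it is a finite sum of copies of $k((t))/k[[t]]$. The limit $L$ of the $\ker\varphi^n$ along $\varphi$ is a lattice that gives back $X$. The modules $L$ and $X$ have the same annihilator. A discrete $A_J$-module has finite Loewy length exactly when a power of $\fr$ kills it, so the last claim follows from \eqref{eq:effective}.
\end{proof}

We will use a theorem of Rowen \cite{Row}: in a semiprime algebra satisfying a polynomial identity, every nonzero two-sided ideal contains a nonzero central element.

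\begin{prop}\label{prop:order}
Every lattice is effective if and only if $\cC$ contains no order.
\end{prop}

\begin{proof}
Suppose that a closed subcategory is equivalent to the category of finite length modules over an order $\Lambda$. The colimit in $\cA$ of the injections $t\colon\Lambda/t^n\Lambda\to\Lambda/t^{n+1}\Lambda$ is a Pr\"ufer object. Since $t$ kills all simple $\Lambda$-modules, $\Lambda/t^n\Lambda$ has Loewy length at least $n$. Loewy length in a closed subcategory agrees with Loewy length in $\cC$. By Lemma~\ref{lem:prufer} there is a lattice that is not effective.

Conversely, let $L$ be a noneffective lattice of minimal rank. Put $K=k((t))$, and let $\Lambda$ be the image of $A$ in $\End_{k[[t]]}(L)$. If $W\subset L[1/t]$ were a nonzero proper $\Lambda$-stable $K$-subspace, then $L\cap W$ and $L/(L\cap W)$ would be lattices of smaller rank. They would be effective, and so would $L$. Hence $L[1/t]$ is a faithful simple module over the finite dimensional $K$-algebra $K\Lambda$, which is therefore simple. Since $a\Lambda b=0$ implies $aK\Lambda b=0$, the ring $\Lambda$ is prime. It satisfies a polynomial identity, being a subring of a matrix algebra over $K$.

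The image of $\fr$ in $\Lambda$ is nonzero by \eqref{eq:effective}. By Rowen's theorem it contains a nonzero central element $z$. This element is nilpotent on $L/tL$, and it is invertible on $L[1/t]$ by Schur's lemma. So there are $a,b\geq1$ with
\[
z^aL\subset tL,\qquad t^bL\subset zL.
\]
It follows that $L$ is $z$-adically complete, has no $z$-torsion, and has $\dim_kL/zL<\infty$. Thus $L$ is finite and free over $k[[z]]$. Also, every $L/z^mL$ is a discrete $A$-module.

Lift $z$ to $\tilde z\in\fr$. Any power series in $\tilde z$ converges in $A_J$. It acts on $L$ as the same power series in $z$, because it does so on each $L/z^mL$. The elements of $\Lambda$ commute with $z$, so they are $z$-adically continuous and hence $k[[z]]$-linear. We obtain
\[
k[[z]]\subset\Lambda\subset\End_{k[[z]]}(L),
\]
and therefore $\Lambda$ is an order over $k[[z]]$.

The objects of $\cC$ killed by $\ker(A\to\Lambda)$ form a closed subcategory, and they are finite length $\Lambda$-modules. It remains to check that every finite length $\Lambda$-module $V$ is discrete over $A$. Such a module is finite dimensional and is killed by some $z^n$. By the Artin--Rees lemma, $z^n\Lambda$ contains $\Lambda\cap z^m\End_{k[[z]]}(L)$ for large $m$. This intersection is the annihilator of $L/z^mL$ in $\Lambda$. Its preimage in $A$ is an open ideal that kills $V$.
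\end{proof}

\section{The stack of objects and its algebraization}

\subsection{Necessary conditions}

In this subsection $\cC$ is arbitrary. We first recall the Rees construction, cf.\ \cite[Cor.~7.13]{AHLH}. Let $0=V_0\subset\dots\subset V_n=V$ be a filtration in $\cC$, and put $V_j=V$ for $j>n$. Let $t$ act on $\bigoplus_{j\geq1}V_j$ by the inclusions $V_j\to V_{j+1}$. The resulting object of $\cA_{k[t]}$ is an iterated extension of the objects $(V_j/V_{j-1})\otimes k[t]$, so it is flat and finitely presented. Its grading makes it a $\Gm$-equivariant family over $\mathbb{A}^1$. The fiber at $1$ is $V$, and the fiber at $0$ is $\gr V=\bigoplus_jV_j/V_{j-1}$.

\begin{prop}\label{prop:necessary}
Let $\cX$ be an algebraic stack over $k$ whose restriction to finite type $k$-algebras is equivalent to that of $\cM_\cC$.
\begin{enumerate}
\item $\cC$ satisfies \ref{F0}.
\item If $\cX$ is a disjoint union of quasi-compact stacks, or has an adequate moduli space, then $\cC$ satisfies \ref{F1}.
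\item Assume \ref{F1}. If $\cX$ is locally noetherian, or $\cX=\cM_\cC$, then $\cC$ satisfies \ref{F2}.
\end{enumerate}
\end{prop}

\begin{proof}
Let $U\to\cX$ be a smooth morphism from an affine scheme. Its relative dimension is bounded by some integer $r$. Suppose that $V\in\cC$, viewed as a $k$-point of $\cX$, lies in the image. The fiber $U_V=U\times_\cX\Spec k$ is a nonempty smooth algebraic space of dimension at most $r$, so it has a point over a finite extension $K$ of $k$. This point consists of some $u\in U(K)$ and an isomorphism from its image in $\cX(K)$ to $V\otimes K$. Extend the isomorphism to $K[\varepsilon]$, where $\varepsilon^2=0$, and compose it with $1+\varepsilon\phi$ for $\phi\in\End(V)\otimes K$. This embeds $\End(V)\otimes K$ linearly in the tangent space of $U_V$. Hence
\begin{equation}\label{eq:endbound}
\dim_k\End(V)\leq r\quad\text{for all $V$ in the image of $U$.}
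\end{equation}
Every object lies in the image of some $U$, and $\Hom(V,W)\subset\End(V\oplus W)$. This proves (i).

For (ii), fix $V$. We claim that one quasi-compact open substack contains $\gr V$ for all finite filtrations of $V$. The Rees construction gives a map $\Theta\to\cX$ through $V$ and $\gr V$. In the first case the claim holds because $\Theta$ is connected. In the second case, let $\cX\to X$ be the moduli space. The composite $\Theta\to X$ factors through the good moduli space $\Spec k$ of $\Theta$, by its universal property (\cite[Thm.~6.6]{Alp13}, \cite[Thm.~3.12]{AHR}). So we may take the preimage of a quasi-compact open neighborhood of the image of $V$.

Cover this open substack by one affine $U$. A filtration with $n$ nonzero quotients has $\dim\End(\gr V)\geq n$, so $n\leq r$ by \eqref{eq:endbound}. Thus $V$ has finite length.

For (iii), fix $V$ and choose $U$, $K$ and $u$ as above. Let $U_1\subset U$ be the first infinitesimal neighborhood of the closed point underlying $u$. If $\cX$ is locally noetherian, then $U_1$ is finite over $k$. So in both cases $U_1\to\cX$ is a family in $\cM_\cC$, and it is killed by an open ideal $\fb\subset A$ by Lemma~\ref{lem:families}. A self-extension $E$ of $V$ is a flat deformation of $V$ over $k[\varepsilon]$. By smoothness, $E\otimes K$ lifts to a map $\Spec K[\varepsilon]\to U$ extending $u$. This map factors through $U_1$, so $\fb E=0$. Therefore $\Ext^1_\cC(V,V)=\Ext^1_{A/\fb}(V,V)$, which is finite dimensional. Now apply this to $V\oplus W$.
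\end{proof}

\subsection{Invariant theory}

Let $G$ be a finite product of general linear groups over $k$. Let $R$ be noetherian, let $D$ be a finitely generated commutative $R$-algebra on which $G$ acts $R$-linearly, and let $N$ be a finite $G$-equivariant $D$-module. We use two known facts.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The map $[\Spec D/G]\to\Spec D^G$ is an adequate moduli space. For a $G$-stable ideal $\fb$, every element of $(D/\fb)^G$ has a positive power that lifts to $D^G$ \cite[\S9]{Alp14}.
\item\label{G2} The $R$-algebra $D^G$ is finitely generated \cite{FvdK}, and each $H^j(G,N)$ is a finite $D^G$-module. The latter is \cite[Thm.~10.5]{vdK}, applied to the square zero extension $D\oplus N$.
\end{enumerate}
Invariants also commute with flat base change on $D^G$. The next lemma is the usual deduction of the theorem on formal functions from finiteness of cohomology; compare \cite{AHL}.

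\begin{lemma}\label{lem:formal}
Let $\fn\subset D^G$ be an ideal. There is an integer $b$ such that $(\fn^{n+b}N)^G\subset\fn^nN^G$ for all $n$. Moreover, $\varprojlim N^G/\fn^nN^G=\varprojlim(N/\fn^nN)^G$.
\end{lemma}

\begin{proof}
Choose generators $f_1,\dots,f_s$ of $\fn$. Then $\bigoplus_n\fn^nN$ is a finite graded equivariant module over $D[y_1,\dots,y_s]$, where $y_l$ is invariant of degree one and acts by $f_l$. Put
\[
C_n=\ker\bigl(H^1(G,\fn^nN)\to H^1(G,N)\bigr).
\]
By \ref{G2}, both $\bigoplus_n(\fn^nN)^G$ and $\bigoplus_nC_n$ are finite over the noetherian ring $D^G[y_1,\dots,y_s]$. Choose $b$ so that both are generated in degrees at most $b$. This gives the first claim.

If $f$ is a monomial of degree $n$ in the $f_l$, the map $f\colon\fn^bN\to\fn^nN$ factors through $N$, so it kills $C_b$. It follows that the transition map $C_{n+b}\to C_n$ is zero. The second claim follows by taking limits in
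\[
0\to N^G/(\fn^nN)^G\to(N/\fn^nN)^G\to C_n\to0.\qedhere
\]
\end{proof}

\subsection{Construction of the algebraization}\label{ss:construction}

Assume that $\cC$ is formally finite. Since $\cM_0=\Spec k$, we fix a nonzero dimension vector $\bd=(d_i)$. Let $J$ be its support and put $d=\sum_id_i$. Choose $\pi\colon F=kQ\to A_J$ as in Lemma~\ref{lem:quiver}, and set $\fa_n=\pi^{-1}(\fr_n)$ and $\fa=\fa_1$. Since $\fr_n=\fr_{n+1}+\fr^n$, we have
\begin{equation}\label{eq:an}
F/\fa_n=A_J/\fr_n,\qquad\fa_n=\fa_{n+1}+\fa^n.
\end{equation}

Let $\Spec P$ be the affine space of representations of $Q$ on $\bigoplus_ik^{d_i}$. Put
\[
G=\prod_{i\in J}\GL_{d_i},\qquad\cR=[\Spec P/G],\qquad Z=P^G,\qquad T=\Mat_d(P)^G.
\]
The universal representation is a homomorphism $\rho\colon F\to T$, and $T$ is a finite $Z$-module by \ref{G2}. For $\fb\subset F$, let $\ent{\fb}\subset P$ be the $G$-stable ideal generated by the entries of the matrices in $\rho(\fb)$. Lemmas~\ref{lem:families} and~\ref{lem:quiver} give
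\begin{equation}\label{eq:union}
\cM_\bd=\bigcup_n\,[\Spec(P/\ent{\fa_n})/G]\subset\cR.
\end{equation}
Here a union is taken on $R$-points, for each $R$.

\begin{lemma}\label{lem:cofinal}
There is a radical ideal $\fn\subset Z$ of finite codimension with the following properties.
\begin{enumerate}
\item The $\bar k$-points of $\Spec Z/\fn$ are the isomorphism classes of semisimple objects of $(\cA_{\bar k})\rfp$ with dimension vector $\bd$.
\item Each $\ent{\fa^n}$, and hence each $\ent{\fa_n}$, contains a power of $\fn$.
\item For each $m$ we have $\rho(\fa^n)\subset\fn^mT$ for all large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\bar k$-points of $\Spec Z$ are the isomorphism classes of semisimple representations of $Q$ of dimension vector $\bd$, and $\Spec P\to\Spec Z$ sends a representation to its semisimplification \cite[Prop.~3.2]{King}. For $n\geq d$, the ideal $\fa^n$ kills a representation over $\bar k$ if and only if $\fa$ kills its semisimplification. The finite dimensional algebra $(F/\fa)\otimes\bar k$ has finitely many semisimple modules of dimension vector $\bd$, and these are the objects in (i). So for $n\geq d$, the zero set of $\ent{\fa^n}$ is the preimage of a fixed finite set of closed points of $\Spec Z$. Let $\fn$ be the ideal of this set. Then $\ent{\fa^n}$ and $\fn P$ have the same radical for $n\geq d$, which proves (i) and (ii).

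Matrix multiplication gives $\ent{\fa^{dn}}\subset\ent{\fa^d}^n$, and a power of $\ent{\fa^d}$ lies in $\fn P$. Take $b$ as in Lemma~\ref{lem:formal} for the $P$-module $\Mat_d(P)$. For large $n$ we get
\[
\rho(\fa^n)\subset(\fn^{m+b}\Mat_d(P))^G\subset\fn^mT.\qedhere
\]
\end{proof}

Let $\widehat Z$ be the $\fn$-adic completion of $Z$, and put $P'=P\otimes_Z\widehat Z$. This algebra is finitely generated over $\widehat Z$. By Lemma~\ref{lem:cofinal}(iii) and the finiteness of $T$ over $Z$, the map $\rho$ extends to
\[
\widehat\rho\colon\varprojlim F/\fa^n\longrightarrow\varprojlim T/\fn^mT=T\otimes_Z\widehat Z=\Mat_d(P')^G.
\]

\begin{defn}
Let $\fk=\varprojlim\fa_n/\fa^n\subset\varprojlim F/\fa^n$. Let $D$ be the quotient of $P'$ by the $G$-stable ideal generated by the entries of the matrices in $\widehat\rho(\fk)$. We put $\cX_\bd=[\Spec D/G]$.
\end{defn}

\begin{prop}\label{prop:completion}
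The stack $\cM_\bd$ is the $\fn$-adic completion of $\cX_\bd$, that is,
\[
\cM_\bd=\bigcup_m\,[\Spec(D/\fn^mD)/G].
\]
The inclusion $\cM_\bd(R)\subset\cX_\bd(R)$ is an equivalence when $R$ is of finite type over $k$.
\end{prop}

\begin{proof}
By \eqref{eq:an}, the transition maps of the system $\fa_n/\fa^n$ are surjective, so $\fk$ surjects onto each $\fa_n/\fa^n$. Fix $m$. We have $P'/\fn^mP'=P/\fn^mP$, and the reduction of $\widehat\rho$ modulo $\fn^m$ factors through $F/\fa^n$ for large $n$. Hence
\[
D/\fn^mD=P/(\fn^mP+\ent{\fa_n})\qquad\text{for all large }n.
\]
So each $\Spec D/\fn^mD$ lies in some $\Spec P/\ent{\fa_n}$. Conversely, Lemma~\ref{lem:cofinal}(ii) and the same formula show that each $\Spec P/\ent{\fa_n}$ lies in some $\Spec D/\fn^mD$. The first claim now follows from \eqref{eq:union}.

Let $R$ be of finite type, and let $\widehat Z\to R$ be a $k$-algebra map. The preimage of a maximal ideal of $R$ is a prime of finite codimension. It is therefore maximal and contains $\fn$. So $\fn R$ lies in the Jacobson radical of $R$, which is nilpotent. This proves the second claim.
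\end{proof}

\subsection{A local criterion for algebraicity}

\begin{thm}\label{thm:local}
Let $\cC$ be formally finite, and let $\cU\subset\cM_\cC$ be an open substack. The following are equivalent.
\begin{enumerate}
\item $\cU$ is an algebraic stack.
\item Let $(R,\fm)$ be any complete noetherian local domain of dimension one with $R/\fm$ finite over $k$. Then every $R$-free adic module $L$ with $L/\fm L\in\cU(R/\fm)$ is effective.
\end{enumerate}
If $k$ is algebraically closed, they are also equivalent to:
\begin{enumerate}[start=3]
\item Every Pr\"ufer object with $\ker\varphi\in\cU(k)$ has finite Loewy length.
\end{enumerate}
\end{thm}

\begin{proof}
An adic module as in (ii) is a compatible system of objects of $\cU(R/\fm^n)$. For an algebraic stack, such a system comes from an object of $\cU(R)$ \cite[Tag~07X8]{Stacks}. So (i) implies (ii).

Assume (ii) and fix $\bd$. Let $W\subset\Spec D/\fn D$ be the open set of points that lie in $\cU$, and let $x\in W$ be a closed point. Its residue field is finite over $k$. We claim that $\fn$ is nilpotent in the complete local ring $\widehat D_x$.

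If not, choose $f\in\fn$ that is not nilpotent in $\widehat D_x$, and a prime $\fp\subset\widehat D_x$ that is maximal among those not containing $f$. Put $R=\widehat D_x/\fp$, with maximal ideal $\fm$. Then $f$ is a nonzero element of $\fm$ that lies in every nonzero prime of $R$. So $R$ is not a field and has finitely many primes of height one, which forces $\dim R=1$. By Proposition~\ref{prop:completion}, the maps $D/\fn^jD\to R/\fm^j$ define an adic module $L=R^d$ with $L/\fm L$ in $\cU$. By (ii) it is effective, so $P\to R$ kills some $\ent{\fa_n}$. By Lemma~\ref{lem:cofinal}(ii), $f$ is then nilpotent in the domain $R$. This contradiction proves the claim.

It follows that $\fn$ is nilpotent on a neighborhood of $x$ in $\Spec D$. These neighborhoods cover the quasi-compact set $W$, so a single power $\fn^m$ vanishes near $W$. Therefore $\cU\cap\cM_\bd$ is an open substack of $[\Spec(D/\fn^mD)/G]$. This proves (i).

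Now let $k=\bar k$. The normalization of a ring $R$ as in (ii) is $k[[t]]$. The lattice $L\otimes_Rk[[t]]$ contains $L$ and has the same closed fiber. So it suffices to test (ii) on lattices, and there it is equivalent to (iii) by Lemma~\ref{lem:prufer}.
\end{proof}

\section{Moduli spaces}

\subsection{The moduli space of all objects}

We keep the assumptions and notation of Section~\ref{ss:construction}. The ring $\widehat Z$ is a product of complete local rings $\widehat Z_\alpha$, indexed by the points $\alpha$ of $\Spec Z/\fn$. Accordingly,
\[
D=\prod_\alpha D_\alpha,\qquad\cX_\bd=\bigsqcup_\alpha\cX_\alpha,\qquad\cM_\bd=\bigsqcup_\alpha\cM_\alpha.
\]
As $\bd$ varies, $\alpha$ runs through the $\operatorname{Aut}(\bar k/k)$-orbits of isomorphism classes of semisimple objects of $(\cA_{\bar k})\rfp$. For $k=\bar k$ these correspond to the effective classes in $\Gzero(\cC)$. Put $B_\alpha=D_\alpha^G$.

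\begin{thm}\label{thm:moduli}
Let $\cC$ be formally finite.
\begin{enumerate}
\item $B_\alpha$ is a complete noetherian local ring with residue field finite over $k$. The map $\cX_\alpha\to\Spec B_\alpha$ is of finite type and is an adequate moduli space.
\item $\cM_\alpha$ is the completion of $\cX_\alpha$ along its closed fiber, and $H^0(\cM_\alpha,\cO)=B_\alpha$.
\item The following are equivalent: (1) $B_\alpha$ is artinian; (2) $\cM_\alpha=\cX_\alpha$; (3) $\cM_\alpha$ is algebraic; (4) one open ideal of $A$ kills all families in $\cM_\alpha$.
\end{enumerate}
\end{thm}

\begin{proof}
The ring $D_\alpha$ is a quotient of $P\otimes_Z\widehat Z_\alpha$, whose ring of invariants is $\widehat Z_\alpha$. So $B_\alpha$ is finite over $\widehat Z_\alpha$ by \ref{G2}, and $\Spec B_\alpha\to\Spec\widehat Z_\alpha$ is injective by \ref{G1}. The ring $B_\alpha$ is nonzero, because a semisimple object in the orbit $\alpha$ gives a $\bar k$-point of $\cM_\alpha$. Hence $B_\alpha$ is complete, noetherian and local, its residue field is finite over $k$, and the radical of $\fn B_\alpha$ is its maximal ideal. The rest of (i) follows from \ref{G1}. Part (ii) follows from Proposition~\ref{prop:completion} and Lemma~\ref{lem:formal}, which gives
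\begin{equation}\label{eq:B}
B_\alpha=\varprojlim_j\,(D_\alpha/\fn^jD_\alpha)^G.
\end{equation}

In (iii), the implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. Assume (3). The closed fiber of $\cX_\alpha$ is quasi-compact and maps onto $\cM_\alpha$, so $\cM_\alpha$ has a smooth cover by an affine scheme. The family on this cover is killed by an open ideal. Every other family is pulled back from it after a faithfully flat base change, so (4) holds.

Assume (4), and apply it to the tautological families over the rings $D_\alpha/\fn^jD_\alpha$. We find that one ideal $\ent{\fa_n}$ vanishes in all of these rings. By Lemma~\ref{lem:cofinal}(ii) and \eqref{eq:B}, a power of $\fn$ vanishes in $B_\alpha$. This gives (1).
\end{proof}

\begin{thm}\label{thm:criterion}
For any essentially small $k$-linear abelian category $\cC$, conditions (a)--(f) of Main Theorem A are equivalent. When they hold, the adequate moduli space of $\cM_\cC$ is $\bigsqcup_\alpha\Spec B_\alpha$, and each $B_\alpha$ is a finite local $k$-algebra.
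\end{thm}

\begin{proof}
Each of (a) and (b) implies (c), by Proposition~\ref{prop:necessary}(ii). Assume (c). Then $\cC$ is formally finite by Proposition~\ref{prop:necessary}(i) and (iii). By Theorem~\ref{thm:moduli}, each $B_\alpha$ is finite over $k$ and $\cM_\alpha=\cX_\alpha$. This gives (a), (b) and the last assertion.

Next we show that (c) implies (f). Let $L$ be a nonzero adic module over $(R,\fm)$, and let $\fp$ be maximal among its associated primes. The elements killed by $\fp$ form a nonzero $A$-stable submodule that is torsion-free over $R/\fp$. By noetherian induction, $L$ has a finite filtration with quotients of this kind. Since effectivity is stable under extensions, we may assume that $R$ is a domain and that $L$ is torsion-free. If $\fm=0$, then $L$ is effective by Lemma~\ref{lem:families}.

Otherwise, embed $R$ in a complete discrete valuation ring $R'$ whose maximal ideal $\fm'$ contains $\fm$ \cite[Tag~00PH]{Stacks}. The quotient $L'$ of $L\otimes_RR'$ by its torsion is an $R'$-free adic module that contains $L$. The families $L'/(\fm')^jL'$ all lie in the same $\cM_\alpha$. By Theorem~\ref{thm:moduli}(iii), one open ideal kills all of them. It therefore kills $L'$ and $L$, which proves (f).

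Condition (f) implies that all lattices are effective. For formally finite $\cC$, effectivity of all lattices is equivalent to (d) by Proposition~\ref{prop:order}, and to (e) by Lemma~\ref{lem:prufer}.

Finally, suppose that $\cC$ is formally finite and that all lattices are effective. Let $R$ and $L$ be as in Theorem~\ref{thm:local}(ii), with $\cU=\cM_\cC$. For any nonzero $t\in\fm$, the ring $R$ is finite and free over $k[[t]]$, and its $t$-adic and $\fm$-adic topologies agree. So $L$ is a lattice, and hence is effective. By Theorem~\ref{thm:local}, $\cM_\cC$ is algebraic. This gives (c).
\end{proof}

\begin{remark}\label{rem:good}
In characteristic zero all adequate moduli spaces are good \cite[Prop.~5.1.4]{Alp14}. Suppose that the characteristic is positive, that $\cC\neq0$, and that (a)--(f) hold. If $S$ is a simple object over $\bar k$, then $S\oplus S$ defines a closed point of $\cM_\cC$ with stabilizer $\GL_2$. This group is not linearly reductive, so $\cM_\cC$ has no good moduli space \cite[Prop.~12.14]{Alp13}.
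\end{remark}

\subsection{Stability}\label{ss:stability}

Let $\cC$ be formally finite, and fix $\alpha$ with dimension vector $\bd\ne0$ and support $J$.

\begin{defn}
A \emph{slope function} is a quotient $\sigma=\beta/\gamma$ of two homomorphisms $\beta,\gamma\colon\Gzero(\cC)\to\bQ$ such that $\gamma(S_i)>0$ for all $i\in J$. We regard $\beta$ and $\gamma$ as linear forms in the dimension vector. For a field $K\supset k$, an object $V\in\cM_\alpha(K)$ is \emph{semistable} if $\sigma(W)\leq\sigma(V)$ for all nonzero subobjects $W\subset V$.
\end{defn}

Pairing with K-theory classes gives such homomorphisms, so this includes the slopes of \cite{FLM}. Put $\theta=\beta-\sigma(\bd)\gamma$, and let $\theta_i$ be the coefficients of this linear form. Let $\cE$ be the universal representation on $\cR$. For a sufficiently divisible integer $\nu>0$, define
\[
\cL=\bigotimes_{i\in J}\det(e_i\cE)^{\otimes(-\nu\theta_i)}.
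\]
We use the same letter for its pullback to $\cX_\alpha$.

Write $\Filt(\cX)=\Map(\Theta,\cX)$. Recall from \cite[\S2.1]{HL} that a finite \emph{$\Theta$-stratification} of $\cX$ consists of a finite increasing open cover $\{\cX_{\leq c}\}$ and open and closed substacks $\cS_c\subset\Filt(\cX_{\leq c})$. Evaluation at $1$ must be a closed immersion $\cS_c\to\cX_{\leq c}$ with complement $\bigcup_{c'<c}\cX_{\leq c'}$.

\begin{thm}\label{thm:stability}
Let $\sigma$ be a slope function.
\begin{enumerate}
\item Harder--Narasimhan filtrations define a $\Theta$-stratification of $\cX_\alpha$. For any field $K\supset k$, an object of $\cM_\alpha(K)$ lies in the open stratum $\cX_\alpha\rss$ if and only if it is semistable.
\item $\cX_\alpha\rss$ has an adequate moduli space that is projective over $B_\alpha$. Some positive power of $\cL$ is the pullback of an ample line bundle on it.
\end{enumerate}
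In particular, if $\cM_\alpha$ is algebraic, these statements hold for $\cM_\alpha$, and the moduli space is projective over $k$.
\end{thm}

\begin{proof}
We first stratify $\cR$. The argument is standard, cf.\ \cite{Rei,Hos}. We include it to show that the strata are immersed in every characteristic.

The stack $\Filt(\cR)$ parametrizes representations $V$ with a filtration $0=V_0\subsetneq\dots\subsetneq V_r=V$ by subrepresentations with locally free quotients, together with integer weights $w_1>\dots>w_r$. Consider such a filtration over an algebraically closed field. Let $q$ be the piecewise linear function on $[0,\gamma(\bd)]$ through the points $(\gamma(V_j),\theta(V_j))$. Let $w$ be the step function with value $w_j$ on the $j$th interval. Let $p$ be the function $q$ of the Harder--Narasimhan filtration of $V$.

We recall that $(\gamma(W),\theta(W))$ lies on or below the graph of $p$ for every subrepresentation $W$, and that it is a vertex of the graph only if $W$ is a step of the Harder--Narasimhan filtration. Summation by parts and the Cauchy--Schwarz inequality give
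\begin{equation}\label{eq:HN}
\sum_jw_j\,\theta(V_j/V_{j-1})=\int wq'\leq\int wp'\leq\|w\|\,\|p'\|,
\end{equation}
with $L^2$ norms. Suppose that $w$ and $p$ are nonzero. Then equality holds throughout exactly when $w$ is a positive multiple of $p'$ and $q=p$ at the jumps of $w$. In that case the filtration is the Harder--Narasimhan filtration. Put $c(V)=\|p'\|^2$.

A \emph{type} is a sequence $\tau=(\bd^1,\dots,\bd^r)$ of nonzero dimension vectors with sum $\bd$ and strictly decreasing slopes. There are finitely many types. Set
\[
w_j=\nu\bigl(\sigma(\bd^j)-\sigma(\bd)\bigr)\in\bZ,\qquad c(\tau)=\sum_j\gamma(\bd^j)\bigl(\sigma(\bd^j)-\sigma(\bd)\bigr)^2.
\]
Let $\cF_\tau\subset\Filt(\cR)$ be the open and closed substack where $V_j/V_{j-1}$ has dimension vector $\bd^j$ and weight $w_j$. It is closed in a product of flag bundles over $\cR$, so $\cF_\tau\to\cR$ is representable and proper. At a geometric point of $\cF_\tau$ we have $w=\nu q'$ and $c(\tau)=\|q'\|^2$. So \eqref{eq:HN} gives $c(\tau)\leq c(V)$, with equality only for the Harder--Narasimhan filtration.

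It follows that the locus $c(V)>c$ is the union of the images of the $\cF_\tau$ with $c(\tau)>c$. It is closed, and we denote its complement by $\cR_{\leq c}$. Let $\cS_c$ be the preimage of $\cR_{\leq c}$ in $\bigsqcup_{c(\tau)=c}\cF_\tau$. Its geometric points are the Harder--Narasimhan filtrations of the representations with $c(V)=c$. For these filtrations $c(\gr V)=c(V)$, so $\cS_c$ is an open and closed substack of $\Filt(\cR_{\leq c})$.

The map $\cS_c\to\cR_{\leq c}$ is proper, and each geometric fiber has at most one point. The tangent space of the fiber at that point embeds in $\bigoplus_j\Hom(V_j,V/V_j)$. This space vanishes, because all Harder--Narasimhan slopes of $V_j$ exceed those of $V/V_j$. Hence the map is a closed immersion, and we have a $\Theta$-stratification of $\cR$ with open stratum $\cR_{\leq0}$.

Now $\cX_\alpha$ is a closed substack of $\cR\times_{\Spec Z}\Spec\widehat Z_\alpha$. A map from $\Theta_R$ to an affine scheme factors uniquely through $\Spec R$. A map from $\Theta_R$ factors through a closed substack as soon as its restriction to the schematically dense open substack $\Spec R$ does. Therefore
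\[
\Filt(\cX_\alpha)=\Filt(\cR)\times_\cR\cX_\alpha,
\]
and the stratification pulls back to a $\Theta$-stratification of $\cX_\alpha$.

Let $V\in\cM_\alpha(K)$. By Lemma~\ref{lem:quiver}(ii), its subobjects are its subrepresentations. Since $\cS_c\to\cR_{\leq c}$ is a closed immersion, the Harder--Narasimhan filtration of $V\otimes_K\bar K$ is defined over $K$. So $V$ is semistable if and only if it lies in $\cR_{\leq0}$. This proves (i).

For (ii), King's criterion \cite[Prop.~3.1]{King} says that a geometric point of $\cR$ is semistable if and only if some section of a positive power of $\cL$ is nonzero there. Sections commute with field extension, so those defined over $k$ suffice. Let $G$ act on a variable $y$ by the character that defines $\cL$. The section rings of $\cL$ on $\cR$ and on $\cX_\alpha$ are
\[
\Sigma=P[y]^G,\qquad\Sigma_\alpha=D_\alpha[y]^G.
\]
By \ref{G2}, $\Sigma_\alpha$ is finitely generated over its degree zero part $B_\alpha$, and it is a finite module over $\Sigma\otimes_Z\widehat Z_\alpha$. So $Y=\Proj\Sigma_\alpha$ is projective over $B_\alpha$, and it is covered by the nonvanishing loci $Y_f$ of the elements $fy^n\in\Sigma$ with $n>0$. We have $Y_f=\Spec D_\alpha[1/f]^G$, and the stacks $[\Spec D_\alpha[1/f]/G]$ cover $\cX_\alpha\rss$. By \ref{G1}, the map $\cX_\alpha\rss\to Y$ is an adequate moduli space. For sufficiently divisible $n$, the sheaf $\cO_Y(n)$ is an ample line bundle that pulls back to $\cL^{\otimes n}$.
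\end{proof}

\begin{remark}
The numerical invariant $\mu_\beta$ of \cite{FLM} is $\gamma(\bd)\int wq'/\|w\|$. By \eqref{eq:HN}, the filtrations in the unstable strata are its maximizers. So our stratification agrees with theirs in their setting.
\end{remark}

\section{Examples}

\subsection{Unions of finite categories}

\begin{prop}\label{prop:unions}
Suppose that $\cC$ satisfies \ref{F0} and \ref{F1}, and that $\cC_J$ has enough projectives for every finite $J\subset I$. Then the conditions of Main Theorem A hold.
\end{prop}

\begin{proof}
Each $\cC_J$ has a projective generator, so it is the category of finite dimensional modules over a finite dimensional algebra. As $\cC_J$ is stable under extensions, \ref{F2} follows. A Pr\"ufer object lies in $\Ind(\cC_J)$ for some finite $J$, so it has finite Loewy length.
\end{proof}

This covers nearly finite categories over any field, since the largest quotient of a projective object that lies in $\cC_J$ is projective in $\cC_J$. It also covers the finite dimensional representations of a split reductive group in any characteristic. There each $\cC_J$ is a Serre subcategory of the module category of a generalized Schur algebra \cite[Part~II, Ch.~A]{Jan}. Algebraicity in this last case is also known from the representability of Hom schemes; see \cite{Cot}.

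\subsection{Modules over a finitely generated algebra}

Let $\Gamma$ be a finitely generated $k$-algebra, and let $\cC$ be the category of finite dimensional $\Gamma$-modules. It is formally finite, because a derivation is determined by its values on generators. We may take for $A$ the completion of $\Gamma$ at its ideals of finite codimension. A lattice is then a representation $\Gamma\to\Mat_d(k[[t]])$, and it is effective when its image is finite dimensional.

\begin{prop}\label{prop:fg}
Let $k=\bar k$. Then $\cM_\cC$ is algebraic if and only if $\Gamma$ has finitely many isomorphism classes of simple modules in each finite dimension.
\end{prop}

\begin{proof}
Let $Y_d$ be the affine quotient of the scheme of $d$-dimensional representations by $\GL_d$. It is of finite type, and its geometric points are the isomorphism classes of semisimple modules. The stated condition means that all $Y_d$ are finite.

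If they are, every finite dimensional simple module over an algebraic closure of $k((t))$ is defined over $k$. So a lattice is killed by a finite product of ideals of finite codimension. Since $\Gamma$ is finitely generated, such a product has finite codimension, and the lattice is effective.

If $Y_d$ is not finite, some $k[[t]]$-point of the representation scheme sends the generic point to a nonclosed point of $Y_d$. This lattice is not effective, because the representations of a finite dimensional quotient of $\Gamma$ map to finitely many closed points.
\end{proof}

The next two examples lie outside Proposition~\ref{prop:unions}.

\begin{example}[Cube-free words]\label{ex:cubefree}
Let $k$ be any field, and let $\Gamma$ be the quotient of $k\langle x,y\rangle$ by the cubes of all nonempty words. By Thue's theorem there are infinitely many cube-free words in two letters \cite[Ch.~2]{Lot}, so $\Gamma$ is infinite dimensional. By Levitzki's theorem, a semigroup of nilpotent matrices over a field is simultaneously strictly triangularizable \cite[Ch.~2]{RR}. So all words of length $d$ vanish in any $d$-dimensional representation of $\Gamma$ over a field. Hence $k$ is the only simple object of $\cC$, and every lattice is effective. The conditions of Main Theorem A hold.

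A nonzero projective object would surject onto $k$. By Nakayama's lemma it would then surject onto every $\Gamma/(x,y)^n$, which is impossible for dimension reasons. Reversing words makes $\cC$ self-dual, so it has no nonzero injective object either.
\end{example}

\begin{example}[Sklyanin algebras]
Let $\Gamma$ be the three-dimensional Sklyanin algebra over $\mathbb{C}$ attached to an elliptic curve and a point of infinite order. Its only finite dimensional simple module is the trivial one \cite{Wal}. So $\cM_\cC$ is algebraic by Proposition~\ref{prop:fg}. As in the previous example, $\cC$ has no nonzero projective object.
\end{example}

\subsection{Stacks that are not algebraic}

\begin{example}[All complete local rings occur]
Let $B$ be a commutative complete noetherian local $k$-algebra with residue field $k$, and let $\cC$ be the category of finite length $B$-modules. The stack of objects of length one is $\Spf B\times\mathrm{B}\Gm$, so its ring $B_\alpha$ is $B$.
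\end{example}

\begin{example}[Failure in a prescribed length]\label{ex:threshold}
Fix $n\geq2$. Let $\cC$ be the category of finite dimensional modules, killed by all sufficiently long words, over
\[
k\langle x_i\mid i\in\bZ/n\rangle\,/\,(x_jx_i\mid j\neq i+1).
\]
It is formally finite and has one simple object. We claim that the stack $\cM_d$ of objects of length $d$ is algebraic if and only if $d<n$.

Put $c_i=x_{i+n-1}\cdots x_{i+1}x_i$, so that $c_ic_j=0$ for $i\neq j$. Consider any $d$-dimensional representation of the algebra over a field. The $c_i$ are cyclic rotations of one word, so either all of them are nilpotent or none is. In the second case the $n$ subspaces $\bigcap_m\operatorname{im}c_i^m$ are nonzero and linearly independent, so $d\geq n$. In the first case all long words act by zero, since a long word that is nonzero in the algebra contains a high power of some $c_i$. Applying this over the fraction field of $R$ verifies Theorem~\ref{thm:local}(ii) for $d<n$.

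For $d\geq n$, take the lattice with basis $(v_i)_{i\in\bZ/n}$ and action $x_iv_j=\delta_{ij}\,t\,v_{i+1}$, and add a trivial summand of rank $d-n$. It is not effective, which proves the claim. Since $\cM_1$ is algebraic, no closed subcategory of $\cC$ is equivalent to finite length $k[[t]]$-modules. So orders other than $k[[t]]$ are needed in condition (d).
\end{example}

\begin{example}[An algebraic semistable locus]
Consider nilpotent representations of the quiver with a loop $x$ at the vertex $1$ and an arrow $a\colon1\to2$, subject to $ax=0$. For $\bd=(1,1)$ we get $D=k[[x]][a]/(ax)$ and $B_\alpha=k[[x]]$, so $\cM_\alpha$ is not algebraic. If $\sigma(S_2)<\sigma(S_1)$, the semistable locus is the open substack $a\neq0$, which is the algebraic stack $\mathrm{B}\Gm$. Theorem~\ref{thm:local} decides in general when a semistable locus is algebraic.
\end{example}

\end{document}
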